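# From Brenier to Knothe: Sharp Rates for Anisotropic Optimal Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the coordinates in a quadratic transport cost receive weights whose successive ratios are at most $t$, the optimal map converges to the Knothe–Rosenblatt map as $t\to0$. This theorem of Carlier, Galichon, and Santambrogio comes without a rate. We determine the rate on the cube, in every dimension. For positive densities of Hölder smoothness $s\le 2$, with a target density of class at least $C^1$, the worst-case $L^2$ error has exact order $t^{\min(s,3/2)/2}$. For $C^2$ densities, the error is $O(t)$ if and only if an explicit boundary condition holds, and it has exact order $t^{3/4}$ otherwise. The linear rate known for Gaussian and smooth periodic measures thus fails on the cube. On the whole space, we prove that it extends to conditional Brenier maps with regular potentials and a strongly log-concave target. The proofs rest on stability estimates whose constants do not depend on the weights.

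## 1 Introduction

In this article, we study how fast optimal transport becomes triangular when some directions of movement are made much more expensive than others. Let $\mu$ and $\nu$ be probability measures on $\mathbb R^d$, $d\ge2$, with densities $f$ and $g$. For weights $\lambda_1>\dots>\lambda_d>0$, let $T$ be the optimal map from $\mu$ to $\nu$ under the cost

$$c_\lambda(x,y)=\sum_{j=1}^d\lambda_j(x_j-y_j)^2,\qquad\text{and set}\qquad t=\max_{j<d}\frac{\lambda_{j+1}}{\lambda_j}.\tag{1.1}$$

The *Knothe–Rosenblatt map* $K$ transports $\mu$ to $\nu$ one coordinate at a time, by monotone rearrangement of conditional laws (Rosenblatt 1952; Knothe 1957). Confirming a conjecture of Brenier, Carlier et al. (2010) proved that $T\to K$ in $L^2(\mu)$ as $t\to0$. Their argument uses compactness and does not bound the error at any positive $t$.

**Prior work.** The limit is used in conditional sampling, where one solves a single weighted transport problem instead of one problem per fiber (Kerrigan et al. 2024; Chemseddine et al. 2025; Hosseini et al. 2025). The difference $T-K$ is the bias of this substitution. We know of two settings in which it has been quantified. For $C^\infty$ positive densities on a torus, Bonnotte (2013) used the Nash–Moser theorem to continue the potentials smoothly to the degenerate cost, which yields a linear rate. Baptista et al. (2024) proved a linear rate for Gaussian measures and two blocks of coordinates, and left the general case open. Comparisons between adapted and classical Wasserstein distances (Blanchet et al. 2024) are related, but concern optimal values rather than maps.

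**Slopes and weights.** Our question is motivated by the work of Nies et al. (2021) on measuring dependence. They transport a joint law to the product of its marginals under the cost $(\alpha d_X+d_Y)^p$, and show that letting $\alpha\to\infty$ confines the transport to vertical fibers. If the joint law sits on a graph, vertical transport is already optimal once $\alpha$ reaches the Lipschitz constant of that graph. Whether it pays to leave a fiber is therefore decided by the ratio of a slope to a weight.

Similar ratios appear in our setting. Under the cost (1.1), the relevant ratios are the numbers $\sqrt{\lambda_j/\lambda_i}\,\partial_iK_j$ for $i<j$. When such ratios are small, the Jacobian of a triangular map is almost diagonal in the geometry of the cost. Composing $T$ with triangular maps then almost preserves the positivity of its Jacobian.

**Jacobian inequalities.** A direct comparison of costs sees the last coordinate only with the tiny weight $\lambda_d$. We instead compare traces and determinants of Jacobians, which are unchanged when coordinates are rescaled. This technique is classical in transport proofs of geometric and entropy inequalities (Knothe 1957; Talagrand 1996; Cordero-Erausquin 2002; Figalli et al. 2010). Kolesnikov (2013) uses it to compare optimal maps with a common log-concave target. On the cube, the almost diagonal Jacobians of triangular maps allow us to dispense with log-concavity.

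**Convergence rates.** For densities on $[0,1]^d$ that are bounded above and below, with $g\in C^1$, we obtain the following in Section 4. Upper bounds hold for arbitrary weights, and lower bounds for $\lambda_j=t^{j-1}$.

- Every such $f$, continuous or not, admits a rate given by its $L^2$ modulus of continuity at scale $\sqrt t$ (Theorem 4.1).
- Over Hölder classes of order $s\in(0,2]$, the worst-case error has order $t^{\min(s,3/2)/2}$ (Corollary 4.4).
- For a fixed pair of $C^2$ densities, the error is $O(t)$ if each $\partial_iK_{i+1}$ vanishes on the faces $x_i\in\{0,1\}$. Otherwise it has order $t^{3/4}$ (Corollary 4.4).

None of these exponents depends on the dimension. Section 5 treats the whole space and blocks of arbitrary size.

## 2 Preliminaries

This section fixes notation and collects the facts on optimal and triangular maps that we need. Proofs not given in the main text are in Appendix A.

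**Notation.** Let $Q=[0,1]^d$ and $h=\sqrt t$. Integrals without a specified domain or measure are Lebesgue integrals over $Q$, and $\|\cdot\|$ is the norm of $L^2(Q)$. We write $|\cdot|$ for Euclidean and Frobenius norms, and $M^\pm=(M\pm M^\top)/2$. For integer $s$, the space $C^s$ consists of $s$ times continuously differentiable functions. Otherwise it is the usual Hölder space.

Until Section 5, we assume

$$1/L\le f,g\le L\ \text{ on }Q,\qquad \|g\|_{C^r}\le L,\tag{2.1}$$

for some $L\ge2$ and $r\in[1,2]$. Unless stated otherwise, constants in $\lesssim$ and $O(\cdot)$ depend only on $d$, $L$, and the smoothness exponents. They never depend on the weights.

Errors in derivatives are measured by $\theta(z)=\min(z,z^2)$ for $z\ge0$. This function satisfies $\theta(a+b)\le4\theta(a)+4\theta(b)$ and $\theta(Ca)\le C^2\theta(a)$ for $C\ge1$. Splitting a function $v\ge0$ at height one gives

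$$\int_E v\le\Big(\operatorname{vol}(E)\int_E\theta(v)\Big)^{1/2}+\int_E\theta(v).\tag{2.2}$$

**Optimal transport.** Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$. The *weighted Jacobian* of a map $R$ is

$$J_R=\Lambda^{1/2}\,DR\,\Lambda^{-1/2},\qquad (J_R)_{ij}=\sqrt{\lambda_i/\lambda_j}\;\partial_jR_i .$$

It obeys the chain rule and has the same diagonal and determinant as $DR$. We call $R\in C^1(Q;\mathbb R^d)$ *face preserving* if $R_j(x)=x_j$ whenever $x_j\in\{0,1\}$.

**Lemma 2.1 (invertibility).** *If $R$ is face preserving and $J_R^+$ is positive definite on $Q$, then $R$ is a diffeomorphism of $Q$ with a face preserving inverse.*

After rescaling by $\Lambda^{1/2}$, the theorem of Brenier (1991) shows that $T$ is the unique transport map of the form $\Lambda^{-1}\nabla u$ with $u$ convex. We also use the interior regularity theorem of Caffarelli (1992; see Villani 2003, Theorem 4.14). For Hölder continuous densities that are bounded above and below on bounded convex domains, it states that $u$ is $C^2$ in the interior and that the Jacobian equation holds pointwise. On a cube, a standard reflection carries this to the boundary (compare Jhaveri 2019).

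**Lemma 2.2 (regularity).** *If $f$ is Hölder continuous, then $T$ is a face preserving diffeomorphism of $Q$, the matrix $J_T$ is symmetric and positive definite, and $g(T)\det DT=f$.*

No quantitative regularity of $T$ will be needed.

**Triangular maps.** Let $f_j(x_1,\dots,x_j)$ be the conditional density of the $j$-th coordinate under $\mu$ given the preceding ones. Then $L^{-2}\le f_j\le L^2$ and $\prod_jf_j=f$. The *Rosenblatt transform* $F$ of $f$ has components

$$F_j(x)=\int_0^{x_j}f_j(x_1,\dots,x_{j-1},z)\,dz .$$

Define $g_j$ and $G$ in the same way. The map $G$ is a face preserving diffeomorphism with $\det DG=g$, and the $C^r$ norms of $g_j$, $G$, and $G^{-1}$ are $O(1)$. We have

$$K=G^{-1}\circ F,\qquad \partial_jK_j=f_j/g_j(K)\in[L^{-4},L^4].$$

Passing from $DG$ to $J_G$ multiplies the entry $(i,j)$, $i>j$, by at most $h^{i-j}$. Hence

$$J_G=\operatorname{diag}(g_j)+E,\qquad |E|\lesssim h,\qquad |E(y)-E(y')|\lesssim h\,|y-y'|^{r-1}.\tag{2.3}$$

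## 3 Anisotropic transport: stability

In this section, $f$ is Hölder continuous. We show that a map is close to $T$ if it almost transports $\mu$ to $\nu$ and its weighted Jacobian is almost symmetric. For a symmetric positive definite matrix $A$, put

$$\Phi(A)=\operatorname{tr}A-d-\log\det A.$$

Diagonalizing $A$ shows that $\Phi(A)\gtrsim\theta(|A-I|)$.

**Proposition 3.1 (Jacobian identity).** *Let $R$ be as in Lemma 2.1, and set*

$$\rho=g(R)\det DR,\qquad B=J_R^{-1}\,J_G(R)^{-1}J_G(T).$$

*If $B^+$ is positive definite on $Q$, then $A=(B^+)^{1/2}J_T(B^+)^{1/2}$ satisfies*

$$\int\rho\,\Phi(A)=\int\rho\log\frac\rho f+\int\rho\log\frac{\det B}{\det B^+}.\tag{3.1}$$

*Proof.* Let $U=G\circ R$ and $S=G\circ T\circ U^{-1}$. Then $\det DU=\rho$, so $\rho$ is a probability density. The chain rule gives

$$J_S\circ U=J_U\,(BJ_T)\,J_U^{-1}.\tag{3.2}$$

Since $J_T$ is symmetric, $(\operatorname{div}S)\circ U=\operatorname{tr}(B^+J_T)=\operatorname{tr}A$. The map $S$ is face preserving, and therefore

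$$\int\rho\operatorname{tr}A=\int\operatorname{div}S=d.$$

Finally, $\det(BJ_T)=f/\rho$ implies $\det A=(f/\rho)\det B^+/\det B$. Inserting these identities into the definition of $\Phi$ proves (3.1). ∎

The right-hand side of (3.1) is quadratic in $\rho-f$ and in $B^-$. To control $B^-$, we require slopes to be small relative to the weights.

**Definition 3.2 (flat map, defect).** A face preserving map $R$ is *$\eta$-flat* if, for each $x\in Q$, there is a diagonal matrix $D(x)$ with entries in $[L^{-4},L^4]$ such that $|J_R(x)-D(x)|\le\eta$. Its *defect* is

$$\operatorname{def}(R)=\|J_R^-\|+\|g(R)\det DR-f\|.$$

**Theorem 3.3 (stability).** *There is $\eta=\eta(d,L,r)>0$ such that, whenever $h\le\eta$ and $R$ is $\eta$-flat,*

$$\|T-R\|^2+\int\theta\big(|J_T-J_R|\big)\lesssim\operatorname{def}(R)^2+h^{2r}.$$

The distance $\|T-R\|$ and the density error in the defect are both unweighted. An approximate solution therefore has to be constructed only to the accuracy we wish to prove, however small $\lambda_d/\lambda_1$ may be.

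## 4 Anisotropic transport: rates and boundary layers

We now apply Theorem 3.3 to approximations of $K$. For Hölder continuous $f$, we control the maps together with their diagonal derivatives, through

$$\mathcal E=\|T-K\|^2+\sum_{j=1}^d\int\theta\big(|\partial_jT_j-\partial_jK_j|\big).$$

**Upper bounds.** Extend $f$ to a function that is even and $2$-periodic in each coordinate, and let

$$\omega(\delta)=\sup_{|z|\le\delta}\|f(\cdot+z)-f\|_{L^2([-1,1]^d)}.$$

**Theorem 4.1 (rough densities).** *Under (2.1) with $r=1$,*

$$\|T-K\|\lesssim\omega(\sqrt t)+\sqrt t .$$

*If $f$ is Hölder continuous, then also $\mathcal E\lesssim\omega(\sqrt t)^2+t$.*

The rate is $t^{s/2}$ for $f\in C^s$ with $s\le1$. It is $t^{1/4}$ for a density that is constant on the cells of a finite polyhedral partition. If the source is smooth and the target is rough, the theorem applies to the inverse maps.

For smoother densities, the rate depends on the slopes between consecutive coordinates and on their boundary values,

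$$k_i=\partial_iK_{i+1},\qquad b=\max_{i<d}\ \max_{x\in Q:\;x_i\in\{0,1\}}|k_i(x)|.$$

**Theorem 4.2 (smooth densities).** *Let $s\in(1,2]$ and $\|f\|_{C^s},\|g\|_{C^s}\le L$. Then $\mathcal E\lesssim t^s+b^2t^{3/2}$. In particular,*

$$\|T-K\|\lesssim t^{s/2}+b\,t^{3/4}.$$

**Lower bounds.** For the rest of the section, let $\lambda_j=t^{j-1}$. The symmetry of $J_T$ gives

$$\partial_{i+1}T_i=t\,\partial_iT_{i+1}.\tag{4.1}$$

The component $T_i$ is constant on each face $x_i\in\{0,1\}$. Thus $\partial_iT_{i+1}$ vanishes there for every $t>0$, while $\partial_iK_{i+1}$ need not. This mismatch produces an error of size $\sqrt t$ in a layer of width $\sqrt t$, which accounts for the exponent $3/4$.

Let $\mathcal C(s,L)$ be the class of pairs of probability densities with $f,g\ge1/L$, $\|f\|_{C^s}\le L$, and $\|g\|_{C^{\max(s,1)}}\le L$.

**Theorem 4.3 (lower bounds).** *The following hold as $t\to0$.*

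1. *If $(f,g)\in\mathcal C(1,L)$ and some $k_i$ is not identically zero, then $\liminf t^{-1}\|T-K\|>0$.*
2. *If $(f,g)\in\mathcal C(s,L)$ with $s\in[3/2,2]$ and $b>0$, then $\liminf t^{-3/4}\|T-K\|>0$.*
3. *If $s\in(0,2)$, then $\liminf t^{-s/2}\sup_{\mathcal C(s,L)}\|T-K\|>0$.*

The pair $g=1$, $f=1+c\,x_1\cos(\pi x_2)$ has $b>0$ and lies in $\mathcal C(s,L)$ for small $c>0$. The three theorems therefore combine to our main conclusion.

**Corollary 4.4 (sharp rates).** *For every $d\ge2$ and $s\in(0,2]$, as $t\to0$,*

$$\sup_{(f,g)\in\mathcal C(s,L)}\|T-K\|\asymp t^{\min(s,\,3/2)/2}.$$

*For a fixed pair of positive $C^2$ densities, $\|T-K\|\asymp t^{3/4}$ if $b>0$. If $b=0$, then $\|T-K\|=O(t)$, and this order is exact unless all $k_i$ vanish identically. In the last two statements, the constants depend on the pair.*

**Example 4.5 (an explicit layer).** Let $d=2$, $g=1$, and $f(x)=1+x_1(1-x_1)\cos(\pi x_2)$. Both densities are analytic, and so is

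$$K(x)=\big(x_1,\;x_2+x_1(1-x_1)\sin(\pi x_2)/\pi\big).$$

The boundary layer can be computed in closed form (see Appendix A), and we find

$$\|T-K\|=(2\pi^5)^{-1/2}\,t^{3/4}+O(t).$$

## 5 Conditional Brenier maps on the whole space

We finally consider a setting without boundary, where blocks of coordinates can be treated as well. Write $\mathbb R^d=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_m}$, let $x_j$ denote the $j$-th block, and let $T$ be optimal for the cost $\sum_j\lambda_j|x_j-y_j|^2$. The quantities $t$, $\Lambda$, and $J_R$ are defined accordingly.

The *conditional Brenier map* $K$ from $\mu$ to $\nu$ has components $K_j=\nabla_j\varphi_j(x_1,\dots,x_j)$, where $\varphi_j$ is convex in $x_j$ and $\nabla_j$ is the gradient in that block. For scalar blocks, it is the Knothe–Rosenblatt map.

**Theorem 5.1 (linear rate).** *Let $\nu$ have density $e^{-W}$ with $W\in C^2$ and $L^{-1}I\preceq D^2W\preceq LI$. Suppose that $\varphi_j\in C^3$, $|D^2\varphi_j|\le L$, and $\nabla_j^2\varphi_j\succeq L^{-1}I$ for all $j$. Then, for $t\le t_0(d,L)$,*

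$$\|T-K\|_{L^2(\mu)}\lesssim t\,\Big(1+\sum_{j=1}^m\|\nabla\varphi_j\|_{L^2(\mu)}\Big).$$

*If $\lambda_j=t^{j-1}$ and some $K_{j+1}$ depends on $x_j$, the order $t$ is exact.*

Nondegenerate Gaussian measures have quadratic potentials, so the theorem contains the Gaussian rate of Baptista et al. (2024). It makes no assumption on $T$, and $\mu$ need not be log-concave.

In sampling applications, the log-concave measure is usually the source. If the potentials of $K^{-1}$ satisfy the hypotheses, the theorem applies to the inverse maps. The rate then transfers through

$$\|T-K\|_{L^2(\mu)}\le\operatorname{Lip}(K)\,\|T^{-1}-K^{-1}\|_{L^2(\nu)}.$$

## A Omitted proofs

**Invertibility and regularity.** We begin with the two lemmas of Section 2.

*Proof of Lemma 2.1.* Since $\partial_jR_j>0$, the component $R_j$ increases strictly from $0$ to $1$ along each segment in direction $j$. Thus $R(Q)\subset Q$, and $R_j$ takes the values $0$ and $1$ only on the corresponding faces. The Poincaré–Miranda theorem gives $R(Q)=Q$.

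For $v\ne0$, we have $v^\top\Lambda\,DR\,v=(\Lambda^{1/2}v)^\top J_R(\Lambda^{1/2}v)>0$. Integration along segments yields $\langle\Lambda(R(x)-R(x')),x-x'\rangle>0$ for $x\neq x'$, so $R$ is injective. As $DR$ is invertible on all of $Q$, the inverse is $C^1$. ∎

*Proof of Lemma 2.2.* Let $Q'=[-1,2]^d$, and let $p\colon Q'\to Q$ fold each coordinate by reflection at $0$ and $1$. Equip $Q'$ with the Hölder continuous densities $3^{-d}f\circ p$ and $3^{-d}g\circ p$. On each of the $3^d$ unit cubes $C\subset Q'$, define

$$T'=(p|_C)^{-1}\circ T\circ p.$$

This is a transport map with the same cost as $T$. Folding any transport plan on $Q'$ gives a plan between $\mu$ and $\nu$ of no greater cost. Hence $T'$ is optimal.

By Caffarelli's theorem, $T'$ has a $C^1$ version in the interior of $Q'$, which contains $Q$. Its weighted Jacobian is symmetric and positive semidefinite, and the Jacobian equation makes it positive definite. By continuity, $T'$ maps $C\cap\operatorname{int}Q'$ into $C$ for each closed unit cube $C$. It therefore maps each face of $Q$ into itself, and Lemma 2.1 applies. ∎

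**Stability.** The next proof bounds the right-hand side of (3.1) and converts the result into a bound on the maps.

*Proof of Theorem 3.3.* We use the notation of Proposition 3.1 and its proof, and write $e=|T-R|$. Until $\eta$ is fixed, all constants are independent of it. For small $\eta$, Lemma 2.1 applies to $R$, the density $\rho$ is bounded above and below, and $J_U$ and $J_U^{-1}$ are bounded.

*Step 1: the matrix $B$.* Set $\Gamma=J_G(R)^{-1}J_G(T)$ and $\Delta=\operatorname{diag}\big(g_j(T)/g_j(R)\big)$. The entries of $\Delta$ are bounded above and below. Since $g_j$ is Lipschitz and $e\le\sqrt d$, relation (2.3) gives

$$|\Delta-I|\lesssim e,\qquad \Gamma-I=J_G(R)^{-1}\big(J_G(T)-J_G(R)\big)=\Delta-I+O(he^{r-1}).\tag{A.1}$$

Thus $B=J_R^{-1}\Gamma=D^{-1}\Delta+O(\eta)$. For small $\eta$, the matrix $B^+$ is uniformly positive definite, and $B$, $\Gamma$, and their inverses are bounded. A more precise expansion is

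$$B=J_R^{-1}+J_R^{-1}(\Gamma-I)=J_R^{-1}+D^{-1}(\Delta-I)+O(\eta e+he^{r-1}).$$

The middle term is diagonal, and $(J_R^{-1})^-=-J_R^{-1}J_R^-J_R^{-\top}$. Distinguishing the cases $e\le h/\eta$ and $e>h/\eta$ shows

$$he^{r-1}\lesssim h^r/\eta+\eta e.\tag{A.2}$$

Consequently, $|B^-|\lesssim|J_R^-|+h^r/\eta+\eta e$.

*Step 2: the Jacobians.* The matrix $N=(B^+)^{-1/2}B^-(B^+)^{-1/2}$ is antisymmetric, so

$$\log\frac{\det B}{\det B^+}=\log\det(I+N)=\tfrac12\log\det(I+N^\top N)\le\tfrac12|N|^2\lesssim|B^-|^2 .$$

Moreover, $\int\rho\log(\rho/f)\le\int(\rho-f)^2/f$. Identity (3.1) now yields

$$\int\theta(|A-I|)\lesssim\|\rho-f\|^2+\|B^-\|^2.$$

Next, write

$$BJ_T-I=(B^+)^{1/2}(A-I)(B^+)^{-1/2}+B^-J_T.$$

As $|J_T|\lesssim1+|A-I|$ and $B^-$ is bounded, we get $|BJ_T-I|\lesssim|A-I|+|B^-|$. Together with Step 1, this gives

$$\Theta:=\int\theta\big(|BJ_T-I|\big)\lesssim\operatorname{def}(R)^2+h^{2r}/\eta^2+\eta^2\|e\|^2.\tag{A.3}$$

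*Step 3: the maps.* The diagonal entries of $J_S$ are $\partial_jS_j$. By (3.2) and a change of variables,

$$\int\theta(|\partial_jS_j-1|)\lesssim\Theta.$$

On a unit segment in direction $j$, the function $v=S_j-x_j$ starts at zero and satisfies $|v|\le1$. With $a=\int_0^1\theta(|v'|)$, inequality (2.2) gives

$$\sup v^2\le\min\{1,(\sqrt a+a)^2\}\le4a.$$

Integrating over the remaining coordinates shows $\|S-\mathrm{id}\|^2\lesssim\Theta$. Since $G^{-1}$ is Lipschitz,

$$\|e\|^2\lesssim\|G\circ T-G\circ R\|^2=\|S\circ U-U\|^2\lesssim\Theta.$$

We now fix $\eta$ so small that the last term of (A.3) can be absorbed. Then $\|e\|^2+\Theta\lesssim\operatorname{def}(R)^2+h^{2r}$.

Finally, $B^{-1}=\Gamma^{-1}J_R$ implies

$$J_T-J_R=B^{-1}(BJ_T-I)+(\Gamma^{-1}-I)J_R.$$

The last summand is $O(e+h^r)$ by (A.1) and (A.2), which proves the bound on the Jacobians. ∎

**Upper bounds.** Both $\partial_jT_j$ and $\partial_jK_j$ are positive with integral one, so $\mathcal E\le3d$. In the next two proofs, we may thus assume that $h$ is smaller than any given constant.

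*Proof of Theorem 4.1.* First let $f$ be Hölder continuous. Convolve its periodic extension with a smooth radial probability kernel supported in a ball of radius $\delta$. The result $f^\delta$ restricts to a probability density on $Q$ with values in $[1/L,L]$, and

$$\|f^\delta-f\|+\delta\|\nabla f^\delta\|\lesssim\omega(\delta),\qquad\|\nabla f^\delta\|_\infty\lesssim1/\delta .$$

Let $F^\delta$ be its Rosenblatt transform and $R=G^{-1}\circ F^\delta$. This map is triangular and face preserving, with $g(R)\det DR=f^\delta$ and $\partial_jR_j=f_j^\delta/g_j(R)\in[L^{-4},L^4]$.

Conditional densities are ratios of marginal densities that are bounded above and below. Jensen's inequality therefore gives

$$\|R-K\|+\sum_j\|\partial_jR_j-\partial_jK_j\|\lesssim\|f^\delta-f\|\lesssim\omega(\delta),\tag{A.4}$$

as well as $\|DR\|\lesssim1+\omega(\delta)/\delta$ and $\|DR\|_\infty\lesssim1+1/\delta$.

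The off-diagonal part of $J_R$ has norm at most $h|DR|$. If we choose $\delta=Ch$ with a large constant $C$, then $R$ is $\eta$-flat for small $h$. Subadditivity of $\omega$ gives $\omega(\delta)\lesssim\omega(h)$, so $\operatorname{def}(R)\lesssim\omega(h)+h$. Theorem 3.3 and (A.4) yield $\mathcal E\lesssim\omega(h)^2+h^2$.

For measurable $f$, keep $\lambda$ fixed and apply this bound to $f^\epsilon$, whose modulus is at most $\omega$. As $\epsilon\to0$, the Knothe–Rosenblatt maps converge to $K$ by (A.4). The convex potentials of the optimal maps are uniformly Lipschitz. After normalization, they converge along a subsequence, and their gradients converge almost everywhere. The limit map transports $\mu$ to $\nu$, so it equals $T$ by Brenier's theorem. Dominated convergence completes the proof. ∎

*Proof of Theorem 4.2.* Take $r=s$. As $\|K\|_{C^s}\lesssim1$, each $k_i$ has bounded $C^{s-1}$ norm. By extension and mollification, choose smooth functions $\tilde k_i(x_1,\dots,x_{i+1})$ with

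$$\|\tilde k_i-k_i\|_\infty\lesssim h^{s-1},\qquad\|\nabla\tilde k_i\|_\infty\lesssim h^{s-2}.$$

Let $\chi\colon[0,1]\to[0,1]$ be smooth, with $\chi(0)=\chi(1)=0$, $\chi=1$ on $[h,1-h]$, and $|\chi'|\lesssim1/h$. Writing $t_i=\lambda_{i+1}/\lambda_i\le h^2$, we define $R_d=K_d$ and, for $i<d$,

$$R_i=K_i+t_i\,\chi(x_i)P_i,\qquad P_i(x)=\int_0^{x_{i+1}}\tilde k_i(x_1,\dots,x_i,z)\,dz .$$

The map $R$ is face preserving, and $|R-K|\lesssim h^2$.

Let $\Omega_i=\{x\in Q:x_i\notin[h,1-h]\}$ and $\Omega=\bigcup_{i<d}\Omega_i$. On $\Omega_i$, each of $k_i$, $\tilde k_i$, and $P_i$ is $O(b+h^{s-1})$. With $\beta=h^s+bh\,\mathbf 1_\Omega$, the entries of $J_R$ are as follows.

- On the diagonal, $\partial_iR_i=\partial_iK_i+t_i\chi'P_i+t_i\chi\,\partial_iP_i=\partial_iK_i+O(\beta)$.
- The entry $(i,i+1)$ is $\sqrt{t_i}\,\chi\tilde k_i=\sqrt{t_i}\,k_i+O(\beta)$.
- The entry $(i+1,i)$ is $\sqrt{t_i}\,k_i+O(h^s)$.
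- All other entries vanish above the diagonal and are $O(h^2)$ below it.

Thus $J_R=\operatorname{diag}(\partial_jK_j)+M+O(\beta)$, where $M$ is symmetric, has zero diagonal, and satisfies $|M|\lesssim h$. In particular, $R$ is $\eta$-flat for small $h$, and $|J_R^-|\lesssim\beta$.

Since $M$ has zero diagonal, it changes the determinant only by $O(h^2)$. Using $g(R)=g(K)+O(h^2)$, we obtain

$$g(R)\det DR=g(K)\prod_j\partial_jK_j+O(\beta)=f+O(\beta).$$

The set $\Omega$ has volume at most $2dh$, so

$$\operatorname{def}(R)^2\lesssim\|\beta\|^2\lesssim h^{2s}+b^2h^3.$$

The claim follows from Theorem 3.3, because $R-K$ and $\partial_jR_j-\partial_jK_j$ are both $O(\beta)$. ∎

**Lower bounds.** All three lower bounds come from testing (4.1). The second and third also use the derivative estimates contained in $\mathcal E$.

*Proof of Theorem 4.3.* Let $v=T-K$, which is $C^1$ in each case below. As $\partial_{i+1}K_i=0$, relation (4.1) reads $\partial_{i+1}v_i=t(\partial_iv_{i+1}+k_i)$. If $\zeta\in C^1(Q)$ vanishes whenever $x_i$ or $x_{i+1}$ lies in $\{0,1\}$, integration by parts gives

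$$\int\zeta k_i=\int v_{i+1}\,\partial_i\zeta-\frac1t\int v_i\,\partial_{i+1}\zeta.\tag{A.5}$$

Statement 1 follows by fixing $\zeta$ with $\int\zeta k_i\ne0$.

For statement 2, constants may depend on $f$ and $g$. Suppose that $k_i$ does not vanish identically on the face $x_i=0$; the opposite face is treated in the same way. Choose a smooth function $\psi$ of the other coordinates, compactly supported in the open face, such that $\psi k_i$ has integral $2$ over that face. Let $a$ be a smooth probability density with compact support in $(0,1)$, and set $\zeta=a(x_i/\delta)\,\psi$.

For small $\delta$, continuity of $k_i$ gives $\int\zeta k_i\ge\delta$. By the Cauchy–Schwarz inequality,

$$\Big|\int v_{i+1}\,\partial_i\zeta\Big|\lesssim\delta^{-1/2}\|v\|.$$

The function $v_i$ vanishes on the face, and $\mathcal E\lesssim t^{3/2}$ by Theorem 4.2. With (2.2), we find

$$\Big|\int v_i\,\partial_{i+1}\zeta\Big|\lesssim\delta\int_{\{x_i\le\delta\}}|\partial_iv_i|\lesssim\delta\big(\delta^{1/2}t^{3/4}+t^{3/2}\big).$$

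Inserting these bounds into (A.5) and dividing by $\delta$ yields

$$1\le C\big(\delta^{-3/2}\|v\|+\delta^{1/2}t^{-1/4}+t^{1/2}\big).$$

Take $\delta=\sqrt t/(4C)^2$. For small $t$, the last two terms contribute at most $1/2$, and hence $\|v\|\gtrsim t^{3/4}$.

For statement 3, let $n\in\mathbb N$, $g=1$, and

$$f=1+c\,n^{-s}\cos(2\pi nx_1)\cos(\pi x_2).$$

For a small constant $c>0$, this pair lies in $\mathcal C(s,L)$ for all $n$. We have $k_i=0$ for $i\ge2$, and $k_1=-2c\,n^{1-s}\zeta$ with $\zeta=\sin(2\pi nx_1)\sin(\pi x_2)$. Thus $b=0$. Theorem 4.1 or 4.2, together with (2.2), gives $\int|\partial_1v_1|\lesssim t^{s/2}$ uniformly in $n$.

Since $v_1$ vanishes for $x_1\in\{0,1\}$, integration by parts in $x_1$ shows

$$\Big|\int v_1\,\partial_2\zeta\Big|\le\frac1{2n}\int|\partial_1v_1|\lesssim\frac{t^{s/2}}n .$$

Dividing (A.5) by $n$, we obtain

$$n^{-s}\lesssim\|v\|+n^{-s}\,(n\sqrt t)^{s-2}.$$

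Choose $n=\lceil C/\sqrt t\rceil$ with a large constant $C$. As $s<2$, the last term can be absorbed, and $\|v\|\gtrsim t^{s/2}$ follows. ∎

*Details for Example 4.5.* Let $a(z)=z(1-z)$ and

$$q(z)=\frac h\pi\,\frac{\cosh\big(\pi(z-\frac12)/h\big)}{\sinh(\pi/2h)}-\frac{2h^2}{\pi^2}.$$

Then $\tilde a=a+q$ satisfies $\tilde a'(0)=\tilde a'(1)=0$, $|\tilde a'|\le2$, and $h^2\tilde a''=\pi^2q$. Moreover, $q=O(h)$ and $aq=O(h^2)$. Define

$$R(x)=\Big(x_1-\frac{h^2}{\pi^2}\,\tilde a'(x_1)\cos(\pi x_2),\ \ x_2+\frac1\pi\,\tilde a(x_1)\sin(\pi x_2)\Big).$$

This map is face preserving, and $J_R$ is symmetric and equals $\operatorname{diag}(1,f)+O(h)$. Its determinant is

$$\big(1-q\cos(\pi x_2)\big)\big(1+(a+q)\cos(\pi x_2)\big)+O(h^2)=f+O(h^2).$$

Theorem 3.3 with $r=2$ gives $\|T-R\|\lesssim h^2$. The claim follows from

$$\|R-K\|=\frac{\|q\|}{\sqrt2\,\pi}+O(h^2),\qquad\|q\|=(h/\pi)^{3/2}+O(h^2).\qquad∎$$

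**The whole space.** Inequality (A.7) below is an anisotropic version of the generalized Talagrand inequality in Kolesnikov (2013). We include its proof, since the norm that it controls differs from the one defining the cost.

*Proof of Theorem 5.1.* The hypotheses make $K$ a bi-Lipschitz $C^2$ diffeomorphism. Hence $\mu$ has a positive $C^1$ density and finite second moments. The optimal map between positive, locally Hölder continuous densities on $\mathbb R^d$ is a $C^1$ diffeomorphism (Cordero-Erausquin and Figalli 2019), and this applies to $T$ after rescaling.

Set $R=\Lambda^{-1}\nabla\sum_j\lambda_j\varphi_j$, so that $R_i=K_i+\sum_{j>i}(\lambda_j/\lambda_i)\nabla_i\varphi_j$. Then

$$|R-K|\lesssim t\sum_j|\nabla\varphi_j|,\qquad|DR-DK|\lesssim t .$$

The matrix $J_R$ is symmetric, and its $(i,l)$ block is

$$\sum_{j\ge\max(i,l)}\lambda_j(\lambda_i\lambda_l)^{-1/2}\,\nabla_i\nabla_l\varphi_j.$$

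All terms are $O(\sqrt t)$ except those with $i=l=j$. For small $t$, it follows that $J_R$ is uniformly positive definite and that $R$ is a diffeomorphism of $\mathbb R^d$.

Let $H$ be the relative entropy of $R_\#\mu$ with respect to $\nu$. Every orientation preserving diffeomorphism $Z=\mathrm{id}+w$ that transports $\nu$ to $R_\#\mu$ satisfies

$$H=\int_{\mathbb R^d}\big(W(Z)-W-\log\det DZ\big)\,d\nu.\tag{A.6}$$

First take $Z=R\circ K^{-1}$. Here $|Dw|\lesssim t$, and $\int(\nabla W\cdot w-\operatorname{div}w)\,d\nu=0$ by integration by parts. A second-order Taylor expansion in (A.6) gives

$$H\lesssim\|R-K\|^2_{L^2(\mu)}+t^2 .$$

Next take $Z=R\circ T^{-1}$, for which $w\in L^2(\nu)$. The matrix $DZ\circ T$ is similar to $J_RJ_T^{-1}$, so its eigenvalues are positive. Therefore $\operatorname{div}w\ge-d$ and $\log\det DZ\le\operatorname{div}w$. Choose compactly supported smooth cutoffs $0\le\chi_n\le1$ with $\chi_n\to1$ and $\|\nabla\chi_n\|_\infty\to0$. Fatou's lemma, applied to

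$$\int\chi_n\operatorname{div}w\,d\nu=\int(\chi_n\nabla W-\nabla\chi_n)\cdot w\,d\nu,$$

shows $\int\operatorname{div}w\,d\nu\le\int\nabla W\cdot w\,d\nu$. By (A.6) and the strong convexity of $W$,

$$H\ge\frac1{2L}\int|w|^2\,d\nu=\frac1{2L}\,\|T-R\|_{L^2(\mu)}^2.\tag{A.7}$$

The two bounds on $H$ and the triangle inequality prove the upper bound.

For the lower bound, apply the argument for (A.5) to a coordinate in block $j$ and a coordinate in block $j+1$ for which the corresponding derivative of $K$ is not identically zero. Fix a compactly supported $\zeta$ for which the left-hand side is nonzero. The density of $\mu$ is bounded below on the support of $\zeta$, so $\liminf_{t\to0}t^{-1}\|T-K\|_{L^2(\mu)}>0$. ∎
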